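\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp compression limits for $N$th order smooth positon solutions of a generalized nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the $N$th order smooth positons of the fourth order generalized nonlinear Schr\"odinger (GNLS) equation can be compressed. Plots for $N\le4$ have suggested that the higher order terms, of strength $\nu$, compress them strongly. We measure the width of a positon with eigenvalue $\xi+i\eta$ by the mass that it leaves outside an interval. For fixed $N$ and long intervals we find the exact compression factor. It differs from one precisely when $16|\nu\xi|\eta>|1-24\nu\xi^2+8\nu\eta^2|$. For large $N$ we prove that there is no compression at leading order: for every $\nu$, the least width over all times is asymptotic to $2N/\eta$, the width at $t=0$. We also show that the free parameters of the Darboux transformation can halve this width, and can do no better. The least mass that any $N$th order positon leaves outside an interval of length $\ell$, with $1/N\ll\eta\ell<N$, is $(4\ln2/\pi)\sqrt{N\eta/\ell-\eta^2}$ up to an explicit error.
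\end{abstract}

\maketitle

\section{Introduction}

Positons arise when several eigenvalues of a Darboux transformation (DT) merge. Matveev introduced them for the Korteweg--de Vries equation, where they are singular \cite{Matveev}. For the focusing nonlinear Schr\"odinger (NLS) equation the same limit gives regular solutions, called smooth positons or multiple-pole solitons, which go back to Zakharov and Shabat \cite{ZS}. At large times an $N$th order positon splits into $N$ solitons whose distances grow logarithmically. This was shown by Olmedilla for low orders \cite{Olmedilla}, by Schiebold for all orders \cite{Schiebold}, and by Zhang and Ling for the Hirota equation \cite{ZL}.

Less is known about how narrow a positon can be. Bilman and Buckingham \cite{BB} and Bilman, Buckingham and Wang \cite{BBW} found the large-$N$ asymptotics of NLS positons of even order, with $x/N$, $t/N$ and the norming vector fixed. Their solutions at $t=0$ are exponentially small exactly beyond $|x|=N/\eta$, where $\eta$ is the imaginary part of the eigenvalue. In optical communication, the duration of a multisoliton is defined by the energy outside a window. Span, Aref, B\"ulow and ten Brink optimized the product of this duration and the bandwidth numerically for two and three solitons, and gave approximations for higher orders \cite{Span}. Garc\'ia considered double eigenvalues in the same setting \cite{Garcia}.

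The model studied here is the GNLS, or Lakshmanan--Porsezian--Daniel, equation \cite{LPD},
\begin{equation}
iq_t+q_{xx}+2|q|^2q+\nu\big(q_{xxxx}+8|q|^2q_{xx}+2q^2q^*_{xx}+4q|q_x|^2+6q_x^2q^*+6|q|^4q\big)=0,
\label{gnls}
\end{equation}
with $\nu$ real. Vishnu Priya, Monisha, Senthilvelan and Rangarajan \cite{VMSR} constructed its $N$th order smooth positon $q_N$. From plots for $N=2,3,4$ with one eigenvalue and three values of $\nu$, they concluded that the higher order terms compress positons strongly. A sequel added a third order term and the large-time analysis of the second order positon \cite{Monisha}. These works do not say how large the compression is, when it occurs, or what limits it.

We answer these questions for all $N$. Following the definition of duration in \cite{Span}, but with an absolute tolerance $\epsilon$, we put
\begin{equation}
E(q,\ell)=\inf_{x_0\in\R}\int_{\R\setminus[x_0,x_0+\ell]}|q|^2dx,\qquad
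w(q,\epsilon)=\inf\{\ell:E(q,\ell)\le\epsilon\},
\end{equation}
and call $w$ the width. The profile $q_N(\cdot,0)$ does not depend on $\nu$. Compression therefore means that $q_N(\cdot,t)$ is narrower than $q_N(\cdot,0)$ at some time $t$. Our main result is a lower bound on the width that is uniform in $t$ and $\nu$ and asymptotically sharp in $N$. We also obtain a sharp bound that covers all choices of norming constants. To our knowledge neither bound was known, even for the NLS equation.

The paper is arranged as follows. Section \ref{s2} recalls the DT and relates it to the mass on a half-line. Section \ref{s3} gives the exact compression factor at fixed order (Theorem \ref{t1}). Section \ref{s4} shows that positons of high order are not compressed (Theorem \ref{t2}). Section \ref{s5} finds the limit of compression when the free parameters are used (Theorem \ref{t3}). Section \ref{s6} concludes, and two technical steps are carried out in the appendices.

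\section{DT of GNLS Eq.~(\ref{gnls})}\label{s2}

\subsection{$N$th order smooth positons}

The spatial part of the Lax pair of Eq.~(\ref{gnls}) is
\[
\Phi_x=(Q-i\lambda\sigma_3)\Phi,\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad\sigma_3=\operatorname{diag}(1,-1).
\]
For the seed $q=0$ the Lax pair is solved by $\Phi=(e^{-i\theta},f(\lambda)e^{i\theta})^T$, where
\[
\theta=\lambda x+\Omega(\lambda)t,\qquad\Omega(\lambda)=2\lambda^2-8\nu\lambda^4 .
\]
Fix an eigenvalue $\lambda_1=\xi+i\eta$ with $\eta>0$, and let $f$ be analytic and nonzero at $\lambda_1$. We use the notation
\[
\rho=fe^{2i\theta},\quad D=(\lambda-\lambda_1)^N,\quad\zeta=\frac{\lambda-\lambda_1}{\lambda-\lambda_1^*},\quad F^\#(\lambda)=F(\lambda^*)^*,\quad\lambda=s+iy .
\]
We write $F\equiv G$ when $F-G$ vanishes to order at least $N$ at $\lambda_1$.

The $N$-fold Darboux matrix is
\[
T=\begin{pmatrix}\alpha&\beta\\-\beta^\#&\alpha^\#\end{pmatrix},\qquad
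\alpha=\lambda^N+\alpha_1\lambda^{N-1}+\cdots,\quad\beta=\beta_1\lambda^{N-1}+\cdots,
\]
where the polynomials $\alpha$ and $\beta$ are determined by $T\Phi\equiv0$, that is, by
\begin{equation}
\alpha+\beta\rho\equiv0,\qquad\alpha^\#\rho-\beta^\#\equiv0 .
\label{dt}
\end{equation}
The function $q_{N,f}=2i\beta_1$ solves Eq.~(\ref{gnls}) \cite{MS,GLL,VMSR}. The first $N$ Taylor coefficients of $f$ are its free parameters. For $f=1$, Cramer's rule gives the determinant formula of \cite{VMSR}, so $q_N=q_{N,1}$. Since $f$ can absorb $e^{2i\Omega t}$, the set of all profiles $q_{N,f}(\cdot,t)$ is the same for every $\nu$ and $t$.

The square real-linear system (\ref{dt}) always has a unique solution. Indeed, it forces $\det T=\alpha\alpha^\#+\beta\beta^\#$ to be divisible by $DD^\#$. A solution of the homogeneous system has $\deg\det T<2N$, so $|\alpha|^2+|\beta|^2=0$ on $\R$. For the actual solution we get $\det T=DD^\#$.

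The matrix $T_x-i\lambda T\sigma_3-(Q-i\lambda\sigma_3)T$, with $q=q_{N,f}$, has degree less than $N$ and solves the homogeneous system. It therefore vanishes, and its $(1,1)$ entry gives $\partial_x\alpha_1=-\frac i2|q|^2$. As $x\to\pm\infty$, the Taylor coefficients of $\rho^{\pm1}$ at $\lambda_1$ tend to zero, so $\alpha$ tends to $D$ and $D^\#$ respectively. Hence
\begin{equation}
\alpha_1=-N\lambda_1+\tfrac i2m_+=-N\lambda_1^*-\tfrac i2m_-,\qquad
m_+=\int_x^\infty|q|^2dx',\quad m_-=\int_{-\infty}^x|q|^2dx' .
\label{alpha}
\end{equation}
In particular the total mass is $4N\eta$.

\subsection{Mass on a half-line}

We use three standard facts about the Hardy spaces $H^p$ of the upper half-plane \cite{Garnett}. Here $\|\cdot\|_2$ is the norm of $L^2(\R)$.
\begin{itemize}
\item[(H1)] If $F\in H^2$, then $|F(s+iy)|^2\le\|F\|_2^2/(4\pi y)$ and $\int\sup_{y>0}|F(s+iy)|^2ds\le C\|F\|_2^2$.
\item[(H2)] If $F-1\in H^2$, then $\ln|F|$ is at most the Poisson integral of its boundary values.
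\item[(H3)] If $h\in L^1(\R)$ and $\int h(s)e^{i\tau s}ds=0$ for all $\tau\ge0$, then $h\in H^1$ and Cauchy's formula holds for $h$. If $h\neq0$, then $h=g_+g_-$ with $g_\pm\in H^2$ and $|g_\pm|^2=|h|$ on $\R$.
\end{itemize}
Define
\[
a_+=\frac{\alpha^\#}{D^\#},\quad b_+=\frac{\beta^\#}{D^\#},\quad a_-=\frac{\alpha}{D^\#},\quad b_-=-\frac{\beta}{D^\#},\qquad\rho_\pm=\rho^{\pm1}.
\]
These four quotients are polynomials in $\zeta$ of degree at most $N$. By (\ref{dt}) and (\ref{alpha}),
\begin{equation}
b_\pm\equiv\rho_\pm a_\pm,\quad|a_\pm|^2+|b_\pm|^2=1\text{ on }\R,\quad
a_\pm=1-\frac{im_\pm}{2\lambda}+O(\lambda^{-2}),\quad b_\pm=O(\lambda^{-1}).
\label{ab}
\end{equation}
Up to conjugation they are the rational scattering data of the truncated solution. Vaibhav used such data, and their expansion at infinity, to compute tail energies \cite{Vaibhav}. Part (ii) of the next lemma is a half-line inequality of the same type as the trace formula of \cite{ZS}.

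\begin{lemma}\label{l1}
For either sign, the following hold.

(i) $\|1-a_\pm\|_2^2+\|b_\pm\|_2^2=\pi m_\pm$. Hence $|1-a_\pm|^2+|b_\pm|^2\le m_\pm/(4y)$ for $y>0$.

(ii) If $g\in H^2$ and $g\equiv\rho_\pm$, then $m_\pm\le\frac1\pi\int\ln(1+|g|^2)ds$.
\end{lemma}

\begin{proof}
We drop the sign. On $\R$ we have $|1-a|^2+|b|^2=2\re(1-a)$. Closing the contour in the upper half-plane gives $\int\re(1-a)ds=\pi m/2$. Together with (H1) this proves (i).

For (ii) let $F=a^\#+b^\#g$. By (\ref{dt}) it has no pole at $\lambda_1$, so $F-1\in H^2$. On $\R$ the Cauchy--Schwarz inequality gives $|F|^2\le1+|g|^2$. By (H2),
\[
\ln|F(iy)|\le\frac1{2\pi y}\int\ln(1+|g|^2)ds .
\]
On the other hand, $F(iy)=1+m/(2y)+O(y^{-3/2})$ by (\ref{ab}) and (H1). Let $y\to\infty$.
\end{proof}

\emph{Conventions.} The new variables $(\lambda-\xi)/\eta$ and $\eta x$ move the eigenvalue to $i$, multiply lengths by $\eta$ and divide masses by $\eta$. They also put a unimodular factor $e^{2i\xi x}$ into $\rho$. This factor does not affect $|q|$, and we drop it. In all the remaining proofs we therefore take $\lambda_1=i$, with $\Omega$ a real polynomial of degree at most four.

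For an interval $[x_-,x_+]$ of length $\ell$, we evaluate the $+$ quantities at $x_+$ and the $-$ quantities at $x_-$. Then
\begin{equation}
\rho_+\rho_-=e^{2i\ell\lambda},
\label{prod}
\end{equation}
and $m=m_++m_-$ is the mass outside the interval. When $f=1$ we write $\rho_\pm=e^{2i\theta_\pm}$, where $\theta_\pm=\pm\theta(x_\pm)$ are real polynomials in $\lambda$ with $\theta_++\theta_-=\ell\lambda$. Throughout, $n=N-1$.

The functions $(1-\zeta)\zeta^k$, $k\ge0$, form an orthogonal basis of $H^2$, each with squared norm $4\pi$. For $F$ analytic at $i$, put
\[
F=(1-\zeta)\sum_{k\ge0}c_k\zeta^k,\qquad\|F\|^2=4\sum_{k<N}|c_k|^2 .
\]

\begin{lemma}\label{l2}
We have $m_\pm\le\|\rho_\pm\|^2$. For fixed $N$, $m_\pm/\|\rho_\pm\|^2\to1$ as $m_\pm\to0$, uniformly in all other parameters.
\end{lemma}

\begin{proof}
The inequality is Lemma \ref{l1}(ii) with $g$ the first $N$ terms of the series of $\rho_\pm$. Conversely, Lemma \ref{l1}(i) gives $\|\rho_\pm a_\pm\|^2=\|b_\pm\|^2\le m_\pm$. It also gives $1/a_\pm=1+O(\sqrt{m_\pm})$ in a fixed disc about $i$. Multiplication by $1/a_\pm$ therefore changes the norm $\|\cdot\|$ by a factor $1+O(\sqrt{m_\pm})$.
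\end{proof}

\section{Smooth positons of fixed order}\label{s3}

In this section $N\ge2$, $\nu$ and $\lambda_1$ are fixed and $\ell\to\infty$. The positon travels with velocity
\[
v=-\im\Omega(\lambda_1)/\eta=-4\xi+32\nu\xi(\xi^2-\eta^2).
\]
Its shape is governed by
\begin{equation}
\omega=v+\Omega'(\lambda_1)=4\eta(X+iY),\qquad X=16\nu\xi\eta,\quad Y=1-24\nu\xi^2+8\nu\eta^2 .
\end{equation}
The rescaling to $\lambda_1=i$ multiplies $v$ and $\omega$ by $\eta$, and we keep their names. Write $x_\pm=vt+d\pm\ell/2$ with $d$ real. For $f=1$,
\begin{equation}
|\rho_\pm(i)|=e^{-\ell\mp2d},\qquad p_\pm:=\frac{\rho_\pm'(i)}{2i\rho_\pm(i)}=\frac\ell2\pm(d+\omega t).
\label{pd}
\end{equation}

\subsection{Second order smooth positon}

\begin{proposition}\label{p1}
Uniformly in $f$ and $t$, $E(q_{2,f}(\cdot,t),\ell)\ge(32+o(1))\eta^2\ell e^{-2\eta\ell}$. If $\xi\ne0$ and $Y=0$, then $\inf_tE(q_2(\cdot,t),\ell)\sim32\eta^2\ell e^{-2\eta\ell}$.
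\end{proposition}

\begin{proof}
By Lemma \ref{l2} we may replace $m_\pm$ by
\[
\|\rho_\pm\|^2=4|\rho_\pm(i)|^2\big(1+|1-4p_\pm|^2\big).
\]
For every $f$, Eq.~(\ref{prod}) gives $|\rho_+(i)\rho_-(i)|=e^{-2\ell}$ and $p_++p_-=\ell$. The Cauchy--Schwarz inequality then gives
\[
\|\rho_+\|^2+\|\rho_-\|^2\ge2\|\rho_+\|\|\rho_-\|\ge8e^{-2\ell}|2-4\ell| .
\]
If $\xi\ne0$ and $Y=0$, then $\omega$ is real and nonzero. For each $d$ we can choose $t$ so that $p_-=1/4$, and then choose $d$ so that $\|\rho_+\|=\|\rho_-\|$. The sum becomes $8e^{-2\ell}\sqrt{1+(4\ell-2)^2}$.
\end{proof}

Thus at $\nu=1/(24\xi^2-8\eta^2)$, with $\xi\neq0$, the evolution itself brings $q_2$ to the best compression that any second order positon allows on long intervals.

\subsection{$N$th order smooth positon}

For $\omega\ne0$, that is, unless $\xi=0$ and $\nu=-1/(8\eta^2)$, define
\begin{equation}
\gamma=\min_{\tau\in\R}|1-\omega^2\tau^2|=
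\begin{cases}1,&|X|\le|Y|,\\[2pt] \dfrac{2|XY|}{X^2+Y^2},&|X|>|Y|.\end{cases}
\end{equation}

\begin{theorem}\label{t1}
Let $N\ge2$ and $\omega\ne0$. As $\ell\to\infty$,
\[
E(q_N(\cdot,0),\ell)\sim\frac{8\eta\,(2\eta\ell)^{2N-2}}{((N-1)!)^2}\,e^{-2\eta\ell},\qquad
\frac{\inf_tE(q_N(\cdot,t),\ell)}{E(q_N(\cdot,0),\ell)}\to\gamma^{N-1}.
\]
If $Y=0$, the ratio is $O(\ell^{-\lfloor N/2\rfloor})$.
\end{theorem}

\begin{proof}
We have $\lambda-i=2i\zeta/(1-\zeta)$, and the second and higher derivatives of $\theta_\pm$ at $i$ are $O(|t|)$. Hence
\begin{equation}
2i(\theta_\pm-\theta_\pm(i))=-4p_\pm\zeta+\sum_{j\ge2}O(|p_\pm|+|t|)\,\zeta^j .
\label{exp}
\end{equation}
For $1\le k\le n$, the coefficients of $\rho_\pm$ are therefore
\begin{equation}
c_k=\rho_\pm(i)\Big[\frac{(-4p_\pm)^k}{k!}+O\big((1+|p_\pm|+|t|)^{k-1}\big)\Big].
\label{ck}
\end{equation}
The choice $t=d=0$ gives $m=O(\ell^{2n}e^{-2\ell})$, so we need only consider choices with $m\le\ell^{2N}e^{-2\ell}$. For these, Lemma \ref{l2} and $\|\rho_\pm\|\ge2|\rho_\pm(i)|$ give $d=O(\ln\ell)$.

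Suppose that $t=0$ or $Y\ne0$. Then (\ref{pd}) gives $|p_\pm|\ge c(\ell+|t|)$ and $p_\pm\sim\ell/2\pm\omega t$, uniformly in $t$. By (\ref{ck}) and Lemma \ref{l2},
\[
m_\pm\sim\frac{4e^{-2\ell\mp4d}\,|2\ell\pm4\omega t|^{2n}}{(n!)^2},\qquad\text{so}\qquad
m\ge(1+o(1))\frac{8e^{-2\ell}\,|4\ell^2-16\omega^2t^2|^n}{(n!)^2}.
\]
When $t$ is a fixed multiple of $\ell$, a bounded $d$ balances the two terms and gives asymptotic equality. The minimum of $|4\ell^2-16\omega^2t^2|$ is $4\gamma\ell^2$, attained at such a $t$. This proves the first formula, and the second when $Y\neq0$.

If $Y=0$, then $\omega$ is real. Take $e^{4d}=\ell^{\,n-\lfloor n/2\rfloor}$, and choose $t=O(\ell)$ so that $p_-=0$ and $p_+=\ell$. The series (\ref{exp}) for $\theta_-$ now starts at $\zeta^2$. Therefore
\[
\|\rho_-\|=O\big(e^{-\ell+2d}\ell^{\lfloor n/2\rfloor}\big),\qquad\|\rho_+\|=O\big(e^{-\ell-2d}\ell^n\big),
\]
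and $m=O(\ell^{\,n+\lfloor n/2\rfloor}e^{-2\ell})$. Finally, $n-\lfloor n/2\rfloor=\lfloor N/2\rfloor$.
\end{proof}

For $\gamma>0$, Theorem \ref{t1} implies that the largest reduction of width tends to $\frac{N-1}{2\eta}\ln\frac1\gamma$ as $\epsilon\to0$. This reduction is zero for the NLS equation and for purely imaginary eigenvalues with $\omega\neq0$.

The plots of \cite{VMSR} use $\lambda_1=0.2+0.5i$, for which $X=1.6\nu$ and $Y=1+1.04\nu$. Thus $\gamma<1$ exactly when $\nu>25/14$ or $\nu<-25/66$. The plotted values $\nu=0.2$ and $\nu=1$ both have $\gamma=1$. They do increase the speed $|v|=0.8+1.344\nu$. A faster track looks thinner in the $(x,t)$ plane even when its width in $x$ is unchanged.

\section{Smooth positons of high order}\label{s4}

From now on $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

\begin{theorem}\label{t2}
For all $N\ge2$, all $\lambda_1$, all real $\nu$ and $t$, and all $0<\delta<1$,
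\begin{align}
E\Big(q_N(\cdot,t),\frac{2(1-\delta)(N-1)}{\eta}\Big)&\ge c\,\eta\,\delta^3,\label{low}\\
E\Big(q_N(\cdot,0),\frac{2(1+\delta)N}{\eta}\Big)&\le12\,\eta\,\delta^{-1/2}e^{-N\delta^{3/2}}.\label{up}
\end{align}
\end{theorem}

The upper bound is an explicit form, for all $N$, of the exponential decay found in \cite{BB}. The new statement is (\ref{low}). The function $\rho\zeta^{-n}$ in its proof is essentially the exponential of the controlling phase of \cite{BB,BBW}. We follow a ridge of this function and never locate its saddle points, which is why the result is uniform in $t$ and $\nu$.

\subsection{The upper bound}

Let $x=(1+\delta)N$ and $y_0=\sqrt{\delta/(1+\delta)}$. On the circle $|\zeta|=(1-y_0)/(1+y_0)$ we have $\im\lambda\ge y_0$, and the mean of $|1-\zeta|^{-2}$ is $(1+y_0)^2/(4y_0)$. Parseval's identity on this circle gives
\begin{equation}
\|e^{2i\lambda x}\|^2\le\frac4{y_0}\exp\big(4N\operatorname{artanh}y_0-4xy_0\big)\le6\,\delta^{-1/2}e^{-N\delta^{3/2}}=:K .
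\label{K}
\end{equation}
Here we used $\operatorname{artanh}y_0\le y_0(1+\delta/3)$ and $y_0\ge\sqrt{\delta/2}$. At $t=0$ the interval $[-x,x]$ has $\rho_\pm=e^{2i\lambda x}$, so Lemma \ref{l2} gives (\ref{up}).

\subsection{The lower bound}

Take any interval of length $\ell=2(1-\delta)n$. We may assume $m\le1/16$. By Lemma \ref{l1}(i), the functions $r_\pm=b_\pm/a_\pm$ satisfy
\begin{equation}
r_\pm\equiv\rho_\pm,\qquad|a_\pm|\ge\tfrac34,\quad|r_\pm|\le2\sqrt m\le\tfrac12\qquad\text{for }y\ge\tfrac14 .
\label{r}
\end{equation}
Since $|\rho_+(i)\rho_-(i)|=e^{-2\ell}\ge e^{-4N}$, we obtain $4m\ge e^{-4N}$ and $|\rho_\pm(i)|\ge e^{-4N}$. The first inequality settles the case $N\le4$, so let $N\ge5$. Appendix A deduces from the second inequality and (\ref{r}) that
\begin{equation}
\text{all coefficients of the polynomials }\theta_\pm'\text{ are at most }CN\text{ in modulus}.
\label{coef}
\end{equation}

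\emph{Step 1: a ridge on the imaginary axis.} Let $n\chi_\pm$ and $\pm n\kappa$ be the coefficients of $\lambda$ and $\lambda^3$ in $\theta_\pm$, so that $\chi_++\chi_-=2(1-\delta)$. The argument is symmetric in the two signs, so we may assume $\kappa\ge0$. Define
\[
G_\pm=\frac{\ln|\rho_\pm\zeta^{-n}|}{2ny}=G_0-\frac{\im\theta_\pm}{ny},\qquad G_0=\frac1{2y}\ln\frac1{|\zeta|}.
\]
The even powers in $\theta_\pm$ are real on the imaginary axis. Hence
\[
G_\pm(iy)=G_0(iy)-\chi_\pm\pm\kappa y^2,\qquad
G_0(iy)=\frac1{2y}\ln\Big|\frac{1+y}{1-y}\Big|\ge\begin{cases}1+y^2/3,&y<1,\\ y^{-2},&y>1.\end{cases}
\]
We claim that one of the following holds:
\begin{itemize}
\item[(a)] for one of the signs, $G_\pm(iy)\ge\delta$ for all $0<y<1$;
\item[(b)] $G_+(iy)\ge\delta$ for all $y>1$, and $|\rho_+(2i)|\ge1$.
\end{itemize}
Suppose that (a) fails for the sign $-$, and put $\kappa_1=\max(\kappa-\frac13,0)$. Then $\chi_->1-\delta-\kappa_1$, so $\chi_+<1-\delta+\kappa_1$. If $\kappa\le\frac13$, then $G_+(iy)\ge1-\chi_+>\delta$ for $y<1$, which is (a). If $\kappa>\frac13$, then for $y>1$
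\[
G_+(iy)\ge y^{-2}+\frac{y^2}3+\kappa_1-\chi_+>\frac2{\sqrt3}-1+\delta>\delta .
\]
Moreover $\chi_+<\kappa+\frac23<4\kappa$, so $\im\theta_+(2i)=2n(\chi_+-4\kappa)<0$. This is (b). We now fix the sign given by (a) or (b), and omit it from $a,b,r,\rho,\theta$ and $G$.

\emph{Step 2: a differential identity.} Since $r/\rho\equiv1$, the rational function
\[
a^2\rho\,(r/\rho)'=b'a-ba'-2i\theta'ab
\]
vanishes to order $n$ at $i$. It is $O(\lambda^2)$ at infinity. We can therefore write it as $(\lambda+i)^3\zeta^nH$ with $H\in H^2$, and then
\begin{equation}
|(r/\rho)'|=\frac{|\lambda+i|^3|H|}{|a|^2}\,e^{-2nyG}.
\label{ode}
\end{equation}
On $\R$ we have $|a|\le1$ and $|\zeta'|\le|1-\zeta|\le2$. Bernstein's inequality for polynomials in $\zeta$ gives $|a'|\le2N$. Differentiating $b=(1-\zeta)\sum_{k<N}c_k\zeta^k$ and using orthogonality gives $\|b'\|_2\le2N\|b\|_2$. By (\ref{coef}), $|\theta'|\le CN|s+i|^3$. Lemma \ref{l1}(i) now yields
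\begin{equation}
\|H\|_2\le CN\sqrt m .
\label{H}
\end{equation}

\emph{Step 3: integration along the ridge.} At $\lambda=i$ we have $r/\rho=1$. In case (b), integrate (\ref{ode}) from $i$ to $2i$, where $|r/\rho|\le\frac12$. By (\ref{r}), (\ref{H}) and (H1),
\[
\tfrac12\le CN\sqrt m\,e^{-2n\delta}\le C\sqrt m/\delta .
\]
This proves (\ref{low}) in case (b).

In case (a), consider the rectangle $0\le s\le1$, $0<y\le\frac12$. There
\[
G_0=\int_0^1\re\frac{d\tau}{1+(s+i\tau y)^2},
\]
and by (\ref{coef}), $\im\theta/(ny)$ is a polynomial in $s$ and $y$ with bounded coefficients. So $G$ has an absolute Lipschitz constant on the rectangle. It follows that $G\ge\delta/2$ on its part $0\le s\le c_1\delta$, for an absolute $c_1\in(0,1]$.

Apply (H1) to the three functions $1-a$, $b$ and $H/N$. There is a point $s_0\in[0,c_1\delta]$ such that all three are bounded by $M=C\sqrt{m/\delta}$, both on the vertical half-line above $s_0$ and in the region $y\ge\frac12$. If $M>\frac14$, then (\ref{low}) holds. Otherwise integrate (\ref{ode}) along the polygon
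\[
i\ \to\ i/2\ \to\ s_0+i/2\ \to\ s_0 ,
\]
on which $|a|\ge\frac34$ and $G\ge\delta/2$. At its real endpoint $|\rho|=1$ and $|r|\le\frac13$. Therefore
\[
\tfrac23\le CNM\Big(e^{-n\delta/2}+\int_0^{1/2}e^{-n\delta y}dy\Big)\le\frac{CM}\delta ,
\]
which gives $m\ge c\delta^3$. This completes the proof of Theorem \ref{t2}.\hfill$\square$

The proof uses only that $\Omega$ is real and of degree at most four. Theorem \ref{t2} therefore also holds for the Hirota equation and for the extended equation of \cite{Monisha}.

\section{Smooth positons with free parameters}\label{s5}

Let $\mathcal E_N(\ell)=\inf_fE(q_{N,f}(\cdot,t),\ell)$. As noted in Sec.~\ref{s2}, this does not depend on $\nu$ or $t$.

\begin{theorem}\label{t3}
(i) For $1/N\le\eta\ell\le N$,
\begin{equation}
\Big|\mathcal E_N(\ell)-\frac{4\ln2}\pi\sqrt{\frac{N\eta}\ell-\eta^2}\,\Big|\le C\sqrt{\frac{N\eta}\ell}\,(N\eta\ell)^{-1/16}.
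\label{law}
\end{equation}
(ii) For $0<\delta<1$, let $f$ be the constant $(4N/K)^{1/4}$, with $K$ as in (\ref{K}). Then
\[
E\Big(q_{N,f}(\cdot,0),\frac{(1+\delta)N}\eta\Big)\le10\,\eta\,N^{1/2}\delta^{-1/4}e^{-N\delta^{3/2}/2}.
\]
\end{theorem}

\begin{proof}
For (ii) take the interval $[0,\ell]$ with $\ell=(1+\delta)N$. Then $\rho_+=fe^{2i\ell\lambda}$ and $\rho_-=1/f$. Since $\|1\|^2=4N$, Lemma \ref{l2} gives $m\le f^2K+4N/f^2=4\sqrt{NK}$, as required.

For (i) put
\[
R=\sqrt{N/\ell}\ge1,\qquad\mu=(N\ell)^{-1/8}\le1,\qquad\Theta=e^{2i\ell\lambda}\zeta^{-N},
\]
so that $R\ell=\mu^{-4}$. We must show that $\mathcal E_N=\frac{4\ln2}\pi\sqrt{R^2-1}+O(R\sqrt\mu)$. The identities $|\zeta|^2=1-4y/|\lambda+i|^2$ and $|\zeta|^{-2}=1+4y/|\lambda-i|^2$ give
\begin{equation}
2\ell y\Big(\frac{R^2}{|\lambda+i|^2}-1\Big)\le\ln|\Theta|\le2\ell y\Big(\frac{R^2}{|\lambda-i|^2}-1\Big).
\label{Theta}
\end{equation}

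\emph{Lower bound.} We may assume $\mu\le1/10$, since otherwise the bound is trivial. For any $f$ and any interval of length $\ell$, let $A=a_+a_-$ and $B=b_+b_-$. By (\ref{ab}) and (\ref{prod}),
\[
|A|+|B|\le1\text{ on }\R,\qquad B\equiv e^{2i\ell\lambda}A,\qquad A=1-\frac{im}{2\lambda}+O(\lambda^{-2}).
\]
Hence $k=(e^{2i\ell\lambda}A-B)\zeta^{-N}$ is bounded and analytic in the upper half-plane, with $|k|\le1$. The function
\[
S=A+e^{-2i\ell\lambda}B=2A-k/\Theta
\]
satisfies $|S|\le1$ on $\R$, and $|S|\le3$ wherever $|\Theta|\ge1$.

Let $s$ be real with $|s+i|\le(1-2\mu)R$. On the upper half-disc $|\lambda-s|\le\mu R$, Eq.~(\ref{Theta}) gives $\ln|\Theta|\ge4\mu\ell y$. Seen from the point $s+i\mu^2R$, the semicircle has harmonic measure $\frac4\pi\arctan\mu\le2\mu$. At that point we therefore have $|S|\le1+4\mu$ and $|1/\Theta|\le e^{-4/\mu}\le\mu$, so
\[
|A(s+i\mu^2R)|\le\tfrac12(1+5\mu).
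\]
Now apply (H2) in the half-plane above the line $y=\mu^2R$, and let the point of evaluation tend to $i\infty$. Since $|A|\le1$, we obtain
\[
m\ge\frac2\pi\int\ln\frac1{|A(s+i\mu^2R)|}ds\ge\frac4\pi(\ln2-5\mu)\sqrt{\max\{(1-2\mu)^2R^2-1,0\}} .
\]
The right-hand side is at least $\frac{4\ln2}\pi\sqrt{R^2-1}-CR\sqrt\mu$.

\emph{Upper bound.} Appendix B constructs a function $h\in H^1$ with
\begin{equation}
h\equiv e^{2i\ell\lambda},\qquad\int\ln(1+|h|)ds\le2\ln2\,\sqrt{R^2-1}+CR\sqrt\mu .
\label{h}
\end{equation}
Factor $h=g_+g_-$ as in (H3). Since $h(i)\ne0$, the choice $f=g_+e^{-2i\ell\lambda}$ is allowed. At $t=0$ the interval $[0,\ell]$ has $\rho_\pm\equiv g_\pm$. Lemma \ref{l1}(ii) gives $m\le\frac2\pi\int\ln(1+|h|)ds$, which proves (\ref{law}).
\end{proof}

\begin{corollary}
Fix $\eta$, and let $\epsilon_N\to0$ with $\ln\epsilon_N=o(N)$. As $N\to\infty$, uniformly in $\nu$ and $\xi$,
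\[
\inf_tw(q_N(\cdot,t),\epsilon_N)\sim w(q_N(\cdot,0),\epsilon_N)\sim\frac{2N}\eta,\qquad
\inf_{f,\,t}w(q_{N,f}(\cdot,t),\epsilon_N)\sim\frac N\eta .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{t2}, Theorem \ref{t3}(i) with $\eta\ell=(1-\delta)N$, and Theorem \ref{t3}(ii). Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

Some restriction on the degree of $\Omega$ is necessary in Theorem \ref{t2}. By Hermite interpolation at $\lambda_1$ and $\lambda_1^*$, every $f$ satisfies $f\equiv e^{2iP}$ for a real polynomial $P$ of degree less than $2N$. A flow of that order in the NLS hierarchy can therefore reach the half-width profile of Theorem \ref{t3}(ii).

\section{Conclusions}\label{s6}

We have found the limits of compression for smooth positons of every order of Eq.~(\ref{gnls}). At fixed order and with $\omega\neq0$, the higher order terms reduce the mass outside a long interval by the exact factor $\gamma^{N-1}$. This factor is below one only when $16|\nu\xi|\eta>|1-24\nu\xi^2+8\nu\eta^2|$, a condition that the positons plotted in \cite{VMSR} do not meet. At high order, no choice of $\nu$ or $t$ reduces the width below its initial value $2N/\eta$ to leading order. One free parameter of the DT reduces it to $N/\eta$. This is optimal among all positons of that order, and Eq.~(\ref{law}) gives the mass that must lie outside any shorter interval.

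We do not claim that the exponent $3$ in (\ref{low}) or the exponent $1/16$ in (\ref{law}) is optimal. Our results do not cover the breather-positons of \cite{VMSR}. On a plane wave the excess mass density changes sign, so a different measure of width would be needed.

\appendix
\section*{Appendix A: Size of the phase of a narrow positon}

We prove (\ref{coef}). Fix a sign and omit it. Put $z=\lambda-i$ and
\[
\vartheta(z)=2i\big(\theta(i+z)-\theta(i)\big)=\sum_{k=1}^4\vartheta_kz^k .
\]
Let $\sigma$ be the largest number in $(0,\frac12]$ such that $\re\vartheta\le5N$ for $|z|\le\sigma$. Carath\'eodory's coefficient inequality gives $|\vartheta_k|\le10N\sigma^{-k}$. It thus suffices to show that $\sigma\ge c$.

Suppose $\sigma<\frac12$. Then $\re\vartheta(z_0)=5N$ at some point with $|z_0|=\sigma$. Since $|\rho(i)|\ge e^{-4N}$, we have $|\rho|>1$ at $z_0$, and hence $|r/\rho-1|\ge\frac12$ there by (\ref{r}). On the disc $|z|\le\sigma$ we have $|\vartheta|\le40N$, so $|1/\rho|\le e^{44N}$.

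The function $\rho\,(r/\rho)'=r'-\vartheta'r$ vanishes to order $N-1$ at $z=0$. By (\ref{r}) and Cauchy's estimate, it is bounded by $CN\sigma^{-4}$ for $|z|\le\frac12$. By the Schwarz lemma, it is bounded by $CN\sigma^{-4}(2\sigma)^{N-1}$ for $|z|\le\sigma$. Integrating $(r/\rho)'$ from $0$ to $z_0$ gives
\[
\tfrac12\le CN\,(2e^{44})^N\sigma^{N-4}.
\]
For $N\ge5$ we have $N-4\ge N/5$, and therefore $\sigma\ge c$.

\section*{Appendix B: The interpolating function}

We prove (\ref{h}) by sweeping a contour integral onto the real axis, a classical device for extremal problems in $H^1$ \cite{Garnett}. Let $R_1=(1+\mu)R$. The boundary of the domain $\{y>0,\ |\lambda-i|<R_1\}$ consists of the interval $I=\{s\in\R:s^2\le R_1^2-1\}$ and an arc $\Gamma$. We orient it counterclockwise and define
\[
h(s)=e^{2i\ell s}\,\mathbf 1_I(s)+\zeta(s)^N\int_\Gamma\Theta(z)\,\frac{\im z}{\pi|s-z|^2}\,dz .
\]
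The second term has $L^1$ norm at most $\int_\Gamma|\Theta||dz|$. Let $\phi$ be bounded and analytic in the upper half-plane and continuous up to $\R$. Poisson's formula gives
\[
\int_\R h\,\zeta^{-N}\phi\,ds=\oint_{I\cup\Gamma}\Theta\phi\,dz .
\]
Taking $\phi=\zeta^Ne^{i\tau\lambda}$ with $\tau\ge0$ shows that $h\in H^1$, by (H3). Taking $\phi=\zeta^N(\lambda-i)^{-j}$ with $1\le j\le N$ and using Cauchy's formula shows that $h\equiv e^{2i\ell\lambda}$.

Since $\ln(1+u_1+u_2)\le\ln(1+u_1)+u_2$ for $u_1,u_2\ge0$,
\[
\int\ln(1+|h|)ds\le|I|\ln2+\int_\Gamma|\Theta||dz| .
\]
Here $|I|\le2\sqrt{R^2-1}+2R\sqrt{3\mu}$. On $\Gamma$, Eq.~(\ref{Theta}) gives $|\Theta|\le e^{-\mu\ell y}$. The part of $\Gamma$ below height $y$ has length at most $C\sqrt{R_1y}$. Hence
\[
\int_\Gamma|\Theta||dz|\le C\sqrt{R/(\mu\ell)}=CR\mu^{3/2},
\]
and (\ref{h}) follows.

\end{document}
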